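\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corol}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defin}[theorem]{Definition}
\newtheorem{exam}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remk}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Iso}{Iso}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Bun}{Bun}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\tr}{tr}
\newcommand{\BGL}{\mathrm{BGL}}
\newcommand{\cEnd}{\mathcal{E}nd\,}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\A}{\mathbb{A}}
\newcommand{\oo}{\mathcal{O}}
\newcommand{\dd}{\mathbf{d}}
\newcommand{\fX}{\mathfrak{X}}
\newcommand{\fY}{\mathfrak{Y}}
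\newcommand{\fG}{\mathfrak{G}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\fM}{\mathfrak{M}}
\newcommand{\fN}{\mathfrak{N}}
\newcommand{\fB}{\mathfrak{B}}
\newcommand{\fQ}{\mathfrak{Q}}
\newcommand{\tR}{\mathsf{R}}
\newcommand{\tT}{\mathsf{T}}
\newcommand{\tW}{\mathsf{W}}

\begin{document}

\title[Simple vector bundles on singular curves]
{Simple vector bundles on singular curves:\\ birational classification and rationality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In 1999 King and Schofield gave a birational classification of the moduli
spaces of vector bundles on a smooth curve. We extend it to all projective
curves in characteristic zero, with arbitrary singularities, any number of
components and any nilpotent structure. The birational type of a moduli space
of simple bundles depends only on its dimension, on the normalization of the
curve, and on the greatest common divisor $h$ of the rank and the partial
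degrees. If $h=1$, the moduli space with fixed determinant is rational. The
proof reduces the underlying matrix problem in general position. We also show
that simple bundles of every rank and multidegree exist on all stable curves
and on all reduced plane curves of degree at least four.
\end{abstract}

\maketitle

\section{Introduction}

Vector bundles on singular curves appear whenever a smooth curve is allowed to
degenerate. The category of all vector bundles is very sensitive to the
singularities, and it is wild with few exceptions \cite{DG01}. Bodnarchuk,
Drozd and Greuel \cite{BDG09} found that the \emph{simple} bundles, those
whose only endomorphisms are scalars, behave much better. On every reduced
plane cubic they are determined by rank, multidegree and determinant, as in
Atiyah's theorem for an elliptic curve \cite{Ati57}. Is there a description of
simple bundles, independent of the singularities, in every genus?

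For a smooth curve of higher genus the role of Atiyah's theorem is played by
the following result. We state it for the moduli stacks $\Bun_{r,d}$ of
bundles of rank $r$ and degree $d$, following
\cite[Theorem 1.2 and Remark 1.4]{Hof05}.

\begin{theorem}[\cite{KS99}]\label{KS}
Let $C$ be a smooth projective curve of genus at least two and let
$n=\gcd(r,d)$. There is a birational map
$\Bun_{r,d}(C)\dashrightarrow\Bun_{n,0}(C)\times\A^s$ which is the identity on
scalar automorphisms and is compatible, via the determinants, with an
isomorphism $\Pic^d(C)\cong\Pic^0(C)$.
\end{theorem}

\noindent
We extend this theorem to all projective curves. Throughout, $k$ is an
algebraically closed field of characteristic zero, and $X$ is a connected
projective $k$-scheme of dimension one, not necessarily reduced. We use the
following notation.
\begin{itemize}
\item $g=1-\chi(\oo_X)$ is the arithmetic genus.
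\item $C_1,\dots,C_N$ are the components of the normalization of
$X_{\mathrm{red}}$, and $\gamma$ is the sum of their genera.
\item $\dd=(d_1,\dots,d_N)$, where $d_i=\deg E|_{C_i}$, is the
\emph{multidegree} of a bundle $E$ of rank $r$, and
$h=\gcd(r,d_1,\dots,d_N)$.
\item $M_X(r,\dd)$ is the moduli space of simple bundles of rank $r$ and
multidegree $\dd$. It is an algebraic space \cite{AK80}, either empty or
smooth and irreducible of dimension $r^2(g-1)+1$.
\item $M_X(r,L)$ is the fiber of $\det\colon M_X(r,\dd)\to\Pic^{\dd}(X)$ over
a line bundle $L$.
\end{itemize}

\noindent
The normal form in our classification is the following space. Choose points
$p_i\in C_i$. Let $B_h$ be the moduli space of simple tuples consisting of
\begin{itemize}
\item a vector space $V$ of dimension $h$;
\item for each $C_i$ of positive genus, a bundle of rank $h$ and degree zero
on $C_i$, with an isomorphism between its fiber at $p_i$ and $V$;
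\item $\max(0,2-\gamma)$ endomorphisms of $V$.
\end{itemize}
It does not involve the singularities of $X$. If all components are rational,
$B_h$ parametrizes pairs of $h\times h$ matrices up to conjugation.

\begin{theorem}\label{main}
Let $X$ be any connected projective curve, and assume that $M_X(r,\dd)$ is
not empty.
\begin{itemize}
\item[(i)] If $g\ge2$, then $M_X(r,\dd)$ is birational to $B_h\times\A^s$ for
some $s\ge0$.
\item[(ii)] If $h=1$, then $M_X(r,\dd)$ is birational over $\Pic^{\dd}(X)$ to
$\Pic^{\dd}(X)\times\A^{(r^2-1)(g-1)}$, and $M_X(r,L)$ is irreducible and
rational for every $L\in\Pic^{\dd}(X)$.
\item[(iii)] A universal bundle exists over some dense open subset of
$M_X(r,\dd)$ if and only if $h=1$.
\end{itemize}
\end{theorem}

\noindent
Stable bundles are simple. Hence the theorem applies to every component of the
moduli spaces of Seshadri and Simpson that contains a stable vector bundle, for
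any polarization. For large classes of curves the assumption of non-emptiness
always holds.

\begin{theorem}\label{exist}
Let $X$ be reduced and connected with $g\ge2$. Assume that either
\begin{itemize}
\item[(a)] the rational map given by $H^0(X,\omega_X)$ is defined and
non-constant on every component, or
\item[(b)] $X$ is nodal and $\omega_X$ has non-negative degree on every
component.
\end{itemize}
Then $X$ carries simple bundles of every rank and multidegree.
\end{theorem}

\begin{corol}\label{cor}
Let $X$ be a stable curve, an integral curve with $g\ge2$, or a reduced plane
curve of degree at least four. Then for all $r$ and $\dd$ the space
$M_X(r,\dd)$ is non-empty and birational to
$M_X(h,\mathbf 0)\times\A^{(r^2-h^2)(g-1)}$. If $h=1$, then $M_X(r,L)$ is
rational.
\end{corol}

Earlier rationality results in this direction concern nodal curves. Bhosle and
Biswas \cite{BB14} extended the King--Schofield theorem to irreducible nodal
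curves. For chains of smooth curves of genus at least two, rationality was
proved in rank two with odd Euler characteristic \cite{BDS16,DS16}, and in
higher rank when \emph{each} $d_i$ is prime to $r$ \cite{BF19,SRS22}. In these
reducible cases the general bundle is stable on every component of the
normalization.

On a rational or elliptic component, however, the general bundle usually has
many endomorphisms. To pass from the normalization to $X$ one must then solve a
matrix problem for a non-reductive group, as in \cite{DG01}. For plane cubics
this was done in \cite{BDG09} by \emph{small reductions}, in which each block
is assumed to have maximal rank, with an explicit automaton for each curve.

Our proof also proceeds by small reductions, but it never writes down the
matrix problem. We record only the moduli of the part that has already been
reduced and the semisimple quotient of its endomorphism algebra. These data
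always split into factors of three types, which we call rigid, tame and wild,
and there are just four kinds of reduction steps. We attach to the factors an
auxiliary stack, the \emph{framing}, which changes at each step only by linear
parameters. This gives rationality rather than stable rationality, and it lets
us follow the determinant.

The normal form $B_h$ is modelled on Schofield's theorem for quivers
\cite{Sch01}. The use of gerbes and of Grassmannian bundles over them comes
from Hoffmann \cite{Hof05,Hof07}. The Euclidean algorithm enters through a
theorem of Florence \cite{Flo13}. We do not decide whether $B_h$, or
$M_X(r,L)$, is rational when $h>1$.

\subsection*{Organization of the material}
Section \ref{sec_gen} introduces linear stacks and their affine extensions,
which take the place of matrix problems. In Section \ref{sec_mp} we obtain the
stack of bundles on $X$ from that on the normalization by such extensions.
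Section \ref{sec_vert} describes the three types of factors, and Section
\ref{sec_eucl} treats Grassmannians. The reduction itself is carried out in
Section \ref{sec_red}. Theorem \ref{main} is proved in Section \ref{sec_proof}
and Theorem \ref{exist} in Section \ref{sec_ex}. Section \ref{sec_exam}
contains examples.

\section{General approach}\label{sec_gen}

\subsection*{Linear stacks}
All stacks are algebraic, integral and locally of finite type. Since our
statements are birational, we pass to dense open substacks without mention. We
write $k(\fX)$ for the field of rational functions on $\fX$.

\begin{defin}
A \emph{linear stack} is a stack $\fX$ with a vector bundle $\Lambda$ of
associative unital algebras and an identification of $\Lambda^\times$ with the
inertia group scheme of $\fX$. A \emph{module} is a vector bundle with a left
action of $\Lambda$ that extends the action of the inertia. A \emph{bimodule}
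is a vector bundle with a $\Lambda$-bimodule structure, on which the inertia
acts by conjugation.
\end{defin}

The main example is a stack of vector bundles $E$ on a curve, with
$\Lambda_E=\End(E)$. The fibers $E_p$ form a module. If $U$ and $U'$ are
modules, the bundle $\Hom(U,U')$ of all linear maps is a bimodule.

A linear stack is generically a gerbe over a variety. We always consider
modules and bimodules on its generic gerbe, where they form abelian categories
of finite length. The radical $J$ of $\Lambda$ is a subbundle, being the kernel
of the trace form. We denote by $\overline{\fX}$ the rigidification of $\fX$
along $1+J$, see \cite[Appendix A]{AOV08}. It is a linear stack with the
semisimple algebra $\Lambda/J$ and with the same function field as $\fX$.
Simple modules and bimodules are annihilated by $J$, so they descend to
$\overline{\fX}$.

\subsection*{Affine extensions}
\begin{defin}
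An \emph{affine extension} of $\fX$ by a bimodule $M$ is an $M$-torsor
$\fY\to\fX$ such that for every geometric point $y$ of $\fY$ there is a
derivation $\partial_y\colon\Lambda\to M$ of the fibers with
\[
u\cdot y-y=\partial_y(u)\,u^{-1}\qquad\text{for all }u\in\Lambda^\times .
\]
\end{defin}

Then $\partial_{y+m}(\lambda)=\partial_y(\lambda)+\lambda m-m\lambda$. The
stack $\fY$ is again linear, with the algebra $\ker\partial_y$, and modules and
bimodules pull back to it. The total space of $M$ is an affine extension with
$\partial_0=0$. If $M'\subset M$ is a sub-bimodule, then in
\begin{equation}\label{devis}
\fY\longrightarrow\fY/M'\longrightarrow\fX
\end{equation}
the two maps are affine extensions by $M'$ and by $M/M'$. This reduces most
questions to simple bimodules.

\begin{lemma}\label{regul}
Let $\fY\to\fX$ be an affine extension by a simple bimodule $M$. Then one of
the following holds.
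\begin{itemize}
\item[(a)] The group $1+J$ acts transitively on the fibers, and
$\overline{\fY}=\overline{\fX}$.
\item[(b)] The torsor $\fY$ is the pull-back of the total space $\fY'$ of $M$
over $\overline{\fX}$, and $\overline{\fY}=\overline{\fY'}$.
\end{itemize}
\end{lemma}

\begin{proof}
Since $JM=MJ=0$, the restriction $\partial$ of $\partial_y$ to $J$ is
independent of $y$ and is a morphism of bimodules. Moreover,
$(1+j)\cdot y=y+\partial j$. If $\partial$ is surjective, then
$\ker\partial_y\to\Lambda/J$ is surjective with nilpotent kernel, and we get
(a). Otherwise $\partial=0$, so the torsor descends to $\overline{\fX}$. There
it has a section over the generic gerbe, because the inertia is linearly
reductive. This gives (b).
\end{proof}

\section{Matrix problem for a singular curve}\label{sec_mp}

Fix $r$ and $\dd$, and write $\Bun(X)$ and $\Pic(X)$ for $\Bun_{r,\dd}(X)$ and
the scheme $\Pic^{\dd}(X)$. There is a chain of curves
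\[
C_1\sqcup\dots\sqcup C_N=X_0\longrightarrow X_1\longrightarrow\dots
\longrightarrow X_m=X
\]
in which each step either contracts a subscheme of length two to a point, or is
a thickening with an ideal of square zero. Indeed, take a maximal chain of
subalgebras between $\oo_{X_{\mathrm{red}}}$ and its normalization, followed by
the filtration by powers of the nilradical. We regard $k(\Pic X_j)$ as a
subfield of $k(\Bun X_j)$ via the determinant.

\begin{prop}\label{steps}
Let $X'\to X''$ be a step of this chain. There is an affine extension $\fY$ of
$\Bun(X')$ with $\overline{\fY}=\overline{\Bun(X'')}$, and one of the following
holds.
\begin{itemize}
\item[(A)] $k(\Pic X'')=k(\Pic X')(\delta_1,\dots,\delta_l)$, where $l\ge0$
and the $\delta_j$ are affine functions on the fibers of $\fY$ with linearly
independent linear parts.
\item[(M)] $\fY=\Iso(U,U')$ for two modules with a given isomorphism
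$\det U\cong\det U'$, and $k(\Pic X'')=k(\Pic X')(\delta)$, where $\delta$ is
the determinant of the isomorphism $U\to U'$.
\end{itemize}
\end{prop}

\begin{proof}
Suppose that the step contracts a subscheme $Z$. A bundle on $X''$ is the same
as a bundle $E$ on $X'$ with a subspace $S\subset H^0(E|_Z)$ such that
$S\otimes\oo_Z=E|_Z$, see \cite{DG01,Fer03}.

If $Z$ consists of two points $p$ and $q$, then $\Bun(X'')=\Iso(E_p,E_q)$. If
they lie on different connected components, the Picard scheme does not change,
and we have (A) with $l=0$. Otherwise $\Pic(X'')$ is the $\Gm$-torsor of
isomorphisms $L_p\cong L_q$ over $\Pic(X')$. A rational section of it gives
(M).

If $Z$ is a tangent vector at $p$, then $S$ is a linear section $s$ of
$H^0(E|_Z)\to E_p$. These sections form an affine extension by $\End(E_p)$,
with $\partial_s(\lambda)=\lambda s-s\lambda$. Likewise $\Pic(X'')$ is a
$\mathbb G_a$-torsor over $\Pic(X')$, and $\det(s+a)=\det(s)+\tr a$. This gives
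(A) with $l=1$.

Finally, let $X'\subset X''$ be defined by an ideal $\mathcal I$ of square
zero. The isomorphism classes of liftings of $E$ to $X''$ form a torsor $\fY$
under the bimodule $M=H^1(\cEnd E\otimes\mathcal I)$. It is an affine
extension: up to sign, $\partial_y(\lambda)$ is the obstruction to lifting the
endomorphism $\lambda$. The endomorphism algebra of a lifting is an extension
of $\ker\partial_y$ by the ideal $H^0(\cEnd E\otimes\mathcal I)$ of square
zero. Hence $\overline{\fY}=\overline{\Bun(X'')}$. The scheme $\Pic(X'')$ is a
torsor over $\Pic(X')$ under a quotient space of $H^1(\mathcal I)$. The
determinant is affine on the fibers, and its linear part is induced by the
surjection $\tr\colon M\to H^1(\mathcal I)$. This gives (A).
\end{proof}

In every case $\Bun(X'')\to\Bun(X')$ is smooth and surjective with irreducible
fibers. Thus all these stacks are smooth and irreducible.

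\section{Rigid, tame and wild vertices}\label{sec_vert}

We shall need to know that the Brauer classes of different factors are
independent. This is not automatic: a tensor product of division algebras over
an algebraically closed field can have zero divisors \cite{RS13}. The following
property excludes such behavior.

Call a field extension $F'/F$ \emph{mild} if it preserves the index of every
Brauer class of $F$. For example, the function field of a smooth connected
$F$-variety with an $F$-point is mild, since it embeds in a field of iterated
Laurent series over $F$.

\begin{defin}
A linear stack $\fX$ is \emph{$n$-versal} if for every field $F\supset k$ and
every $\Gm$-gerbe $\fS$ over $F$ of index dividing $n$ there are a mild
extension $F'/F$ and an $F$-morphism $\fS_{F'}\to\fX\times_kF$ which is the
identity on scalars and hits the generic point.
\end{defin}

For a smooth variety $B$ of positive dimension let
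$\tT_n(B)=[(B\times B\Gm)^n/S_n]$, restricted to the locus of distinct points.
It classifies $n$ unordered points of $B$ with a line attached to each. Let $W$
be the direct sum of these lines. The algebra $\Lambda$ is the diagonal
subalgebra of $\End(W)$.

\begin{lemma}\label{versal}
The stacks $\BGL_n$ and $\tT_n(B)$ are $n$-versal. The property of being
$n$-versal passes to products, to total spaces of bimodules, and to targets of
dominant rational maps that are the identity on scalars.
\end{lemma}

\begin{proof}
A gerbe $\fS$ of index dividing $n$ carries a module of rank $n$, that is, a
map to $\BGL_n$. A maximal \'etale subalgebra $F_1$ of its endomorphism algebra
turns it into a line bundle on $\fS_{F_1}$. Let $F'$ be the function field of
the Weil restriction of $B_{F_1}$ to $F$. This variety is smooth and has an
$F$-point. Its generic point, together with the line bundle, gives the required
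map to $\tT_n(B)$.

For a product, apply the definition to the first factor over $F$ and then to
the second factor over $F'$. A bimodule pulls back to a vector space over $F'$,
and we adjoin its coordinates to $F'$. The last assertion is clear.
\end{proof}

\begin{defin}
A \emph{vertex of rank $n\geq1$} is a linear stack with a module $W$ of rank
$n$, of one of the following types:
\begin{itemize}
\item[($\tR$)] $\BGL_n$ with its tautological module;
\item[($\tT$)] $\tT_n(B)$ with the module described above;
\item[($\tW$)] an $n$-versal $\Gm$-gerbe over a variety, with a module of rank
$n$.
\end{itemize}
A \emph{standard stack} is a linear stack $\fX$ with a birational equivalence
of linear stacks between $\overline{\fX}$ and a finite product $\prod_v\fX_v$
of vertices.
\end{defin}

We denote the algebra and the module of the vertex $v$ by $\Lambda_v$ and
$W_v$. For type $\tT$ we have $\End(W_v)=\Lambda_v\oplus N_v$, where the
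bimodule $N_v$ consists of the matrices with zero diagonal.

\begin{lemma}\label{simples}
The simple modules on a standard stack are the $W_v$. The simple bimodules are
\begin{itemize}
\item $\Hom(W_{v'},W_v)$ for $v\ne v'$;
\item $\Lambda_v$ for each $v$;
\item $N_v$ for $v$ of type $\tT$ and of rank at least two.
\end{itemize}
\end{lemma}

\begin{proof}
Over the algebraic closure of $K=k(\fX)$, every simple module occurs in some
$W_v$ and every simple bimodule occurs in some $\Hom(W_{v'},W_v)$. Hence the
same is true over $K$. Let $A_v$ be the $K$-algebra of endomorphisms of the
module $W_v$. The bimodule $\Hom(W_{v'},W_v)$ has the endomorphism algebra
$A_v\otimes_KA_{v'}^{\mathrm{op}}$. We claim that $A_v$ is a division algebra,
and that so is this tensor product if $v\ne v'$.

For type $\tR$ we have $A_v=K$. For type $\tT$ the algebra $A_v$ is the field
obtained by replacing the factor $\Sym^nB$ of the coarse space by
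$B\times\Sym^{n-1}B$. For type $\tW$ it is a central simple algebra of degree
$n$ coming from the $v$-th factor. Taking the product with a $k$-variety gives
a mild extension of the function field. So it suffices to treat one or two
vertices of type $\tW$, of ranks $n$ and $n'$.

Over $F=k(x,y,x',y')$ the symbol algebras $D=(x,y)_n$ and $D'=(x',y')_{n'}$ are
division algebras, and so is $D\otimes D'^{\mathrm{op}}$. Apply versality to
$v$ and the class of $D$, and then, over the resulting field, to $v'$ and the
class of $D'$. We get a mild extension of $F$ which contains
$k(\fX_v\times\fX_{v'})$ and over which the algebras of the two vertices become
$D$ and $D'$. This proves the claim.

It remains to decompose $\End(W_v)$. For type $\tR$ it equals $\Lambda_v$ and
is simple. For type $\tW$ it is a sum of copies of $\Lambda_v=\oo$. For type
$\tT$ and $n\ge2$ the algebra $A_v\otimes_KA_v$ is a product of two fields,
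since $S_n$ is doubly transitive. The corresponding summands are $\Lambda_v$
and $N_v$.
\end{proof}

\section{Euclidean algorithm for Grassmannians}\label{sec_eucl}

In this section $\fG$ is a linear stack which is a gerbe over an arbitrary
field $K$ of characteristic zero. For stacks over $\fG$ we write $\fX\succ\fY$
if $\fX$ is birational over $\fG$ to $\fY\times\A^s$ for some $s\ge0$.

Let $\fG$ be a $\Gm$-gerbe. Its bimodules are trivial vector bundles, and its
modules are the multiples of one simple module. In particular, modules of equal
rank are isomorphic, and the greatest common divisor of the ranks of two
modules is again the rank of a module. If $U$ is a module of rank $f$ and
$a=a'+jf\le mf$ with $0\le a'<f$, then
\begin{equation}\label{noname}
\Gr(a,U^m)\succ\Gr(a',U).
\end{equation}
Indeed, if $a'=0$, a general subspace is the graph of a map $U^j\to U^{m-j}$.
If $a'>0$, it is the graph of a map from a subspace $S\subset U\oplus U^j$ to
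$U^{m-j-1}$. In turn $S$ is given by $S'=S\cap U$ and a map $U^j\to U/S'$.

The next result is a twisted form of \cite[Th\'eor\`eme 3.3]{Flo13}. We include
a proof of the version that we need.

\begin{prop}[Florence]\label{flor}
Let $W$ be a module of rank $n$ on $\fG$. Assume that either $\Lambda=\oo$, or
$\Lambda$ is an \'etale subalgebra of rank $n$ in $\End(W)$. Let $0<a<n$ and
$c=\gcd(a,n)$. Then $\Gr(a,W)$ is generically a $\Gm$-gerbe, and
$\Gr(a,W)\succ\Gr(c,W)$.
\end{prop}

\begin{proof}
The first assertion holds because a diagonal matrix that preserves a general
subspace is scalar.

Write $n=qa+b$ with $q\ge1$ and $0<b\le a$. For an endomorphism $t$ of $W$
consider pairs of subspaces $S,\Sigma\subset W$ of dimensions $a$ and $n-b$
such that
\[
\Sigma=S\oplus tS\oplus\dots\oplus t^{q-1}S
\]
and such that $W_1=\{x:t^jx\in\Sigma\text{ for }0\le j<q\}$ has the minimal
possible dimension $n-qb$. Such a pair exists if $t$ is a nilpotent matrix with
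$b$ Jordan blocks of size $q+1$ and $a-b$ blocks of size $q$: take for $S$ the
span of the generators of the blocks. Hence such pairs exist for all $t$ in a
dense open set of matrices that is invariant under conjugation. This set meets
the diagonal matrices. Over the algebraic closure, the $K$-algebra of
endomorphisms of the module $W$ becomes the algebra of all matrices or of the
diagonal ones. So we can choose $t$ in this $K$-algebra. The pairs $(S,\Sigma)$
then form a dense open substack on both sides of
\begin{equation}\label{corr}
\Gr(a,W)\ \overset{\sim}{\dashrightarrow}\
\bigl(\Gr(a,W_1)\text{ over }\Gr(n-b,W)\bigr).
\end{equation}
For $a=b=c$ this says that $\Gr(c,W)$ and $\Gr(n-c,W)$ are birational. Since
$\Gr(a,W)=\Gr(n-a,W^\vee)$, the assertion for $(a,W)$ therefore follows from
the one for $(n-a,W^\vee)$. Here $W^\vee$ is a module after inverting the
identification of the inertia with $\Lambda^\times$.

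We now use induction on $n$ and, for fixed $n$, on $\min(a,n-a)$. We may assume
that $a<n/2$ and that $a$ does not divide $n$, so that $b<a$. Put
$f=\gcd(n,b)$. By induction $\Gr(n-b,W)\succ\Gr(f,W)$. The rank of $W_1$ is
divisible by $f$, so $W_1$ is a multiple of the tautological module $U$ of
$\Gr(f,W)$. Let $a'=a\bmod f$. Then $\gcd(a',f)=c$, and over the generic gerbe
of $\Gr(f,W)$ we get
\[
\Gr(a,W_1)\succ\Gr(a',U)\succ\Gr(c,U).
\]
The first relation is \eqref{noname}. The second holds by induction if $a'>0$,
and is trivial if $a'=0$, since then $c=f$. By \eqref{corr} it remains to
consider the stack of flags $S\subset U\subset W$ of dimensions $c$ and $f$.
This is $\Gr(f-c,W/S)$ over $\Gr(c,W)$, and we conclude by \eqref{noname}.
\end{proof}

\section{Small reduction}\label{sec_red}

\subsection*{Framings}
Let $\fX$ be a standard stack. We call it \emph{$e$-divisible} if $e$ divides
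the ranks of all its vertices.

\begin{defin}
The \emph{framing} $\fX[e]$ of an $e$-divisible standard stack is the fiber
product over $\BGL_e$ of the stacks $\Gr(e,W_v)$, where $v$ runs through the
vertices of types $\tT$ and $\tW$.
\end{defin}

Thus a point of $\fX[e]$ consists of points of these vertices, a space $V$ of
dimension $e$, and embeddings $V\to W_v$. The framing is a linear stack, and
its function field contains $k(\fX)$. Its algebra is generically a subalgebra
of $\End(V)$. By a \emph{tower} over a linear stack we mean a stack obtained
from it by taking total spaces of bimodules finitely many times. All birational
maps between framings and towers over them are required to preserve $V$. They
then preserve the algebras as well.

\begin{prop}\label{reduction}
Let $\fY$ be an affine extension of an $e$-divisible standard stack $\fX$. Then
$\fY$ is an $e$-divisible standard stack, and $\fY[e]$ is birational over
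$k(\fX)$ to a tower over $\fX[e]$.
\end{prop}

\begin{proof}
By \eqref{devis} and induction on the rank of the bimodule $M$, we may assume
that $M$ is simple. By Lemma \ref{regul} we may assume that $\fX$ is a product
of vertices and that $\fY$ is the total space of $M$. By Lemma \ref{simples},
$M$ is pulled back from one or two vertices. The other vertices remain
unchanged, so we omit them.

Suppose first that $M$ is $\Hom(W',W)$ or $\Hom(W,W')$, where $W$ and $W'$
belong to different vertices $v$ and $v'$ of ranks $n$ and $n'$. Up to
interchanging $v$ and $v'$ there are two cases.

\smallskip\noindent
\emph{Case 1: $v'$ has type $\tR$ and $n'\ge n$.} A general element of $M$ is a
surjection $W'\to W$ or an injection $W\to W'$. Modulo the radical, its
endomorphism algebra is the product of $\Lambda_v$ and the algebra of all
endomorphisms of the kernel or cokernel. Hence
$\overline{\fY}=\fX_v\times\BGL_{n'-n}$, and the framing does not change.

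\smallskip\noindent
\emph{Case 2: $v$ has type $\tT$ or $\tW$ and $n'\le n$, where $n'<n$ if $v'$
has type $\tR$.} Put $c=\gcd(n,n')$. A general element of $M$ is a subspace or
a quotient $S$ of $W$ of dimension $n'$, together with an isomorphism
$S\cong W'$. Let $\fG$ be the Grassmannian of these $S$ over $\fX_v$.

If $n'<n$, then $\fG$ is generically a $\Gm$-gerbe. It carries modules of ranks
$n$ and $n'$, hence a module $W''$ of rank $c$. If $n'=n$, then $\fG=\fX_v$ and
we put $W''=W$. In both cases $\fY$ is generically a $\Gm$-gerbe. For $n'=n$
this holds because both algebras consist of diagonal matrices, while a general
element of $M$ has no zero entries. By Lemma \ref{versal} the stack $\fY$ is
$c$-versal. So it is a vertex of type $\tW$ and rank $c$, with the module
$W''$.

We claim that over $\fX_v$
\begin{equation}\label{claim}
\bigl(\Gr(e,W'')\text{ over }\fG\bigr)\succ\Gr(e,W),
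\end{equation}
by a map that preserves $V$. For $n'=n$ the two sides are equal. For $n'<n$,
Proposition \ref{flor} gives $\fG\succ\Gr(c,W)$, and $W''$ is isomorphic to the
tautological module of $\Gr(c,W)$. The flags $V\subset W''\subset W$ form the
bundle $\Gr(c-e,W/V)$ over the $\Gm$-gerbe $\Gr(e,W)$. So \eqref{claim} follows
from \eqref{noname}. Extra affine coordinates occur only in this second case,
where they form a bimodule.

If $v'$ has type $\tR$, then $\fY=\fG$ and we are done. Otherwise, note that
$S\cong V^{n'/e}$ on the left-hand side of \eqref{claim}, because either this
stack is generically a $\Gm$-gerbe or $e=n'=n$. An isomorphism $S\to W'$ is
thus a general element of $\Hom(V,W')^{n'/e}$. Its first component supplies the
factor $\Gr(e,W')$ of $\fX[e]$, and the other components form a bimodule over
$\fX[e]$.

\smallskip
It remains to consider the bimodules belonging to one vertex $v$ of rank $n$.

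\smallskip\noindent
\emph{Case 3: $v$ has type $\tR$ and $M=\End(W)$.} A general matrix $x$ has
distinct eigenvalues, so $\fY=\tT_n(\A^1)$. For general $V\subset W$ we have
$W=V\oplus xV\oplus\dots\oplus x^{n/e-1}V$, and $x$ takes the form of a block
companion matrix. Hence $\fY[e]$ is birational to the total space of
$\End(V)^{n/e}$ over $\BGL_e=\fX[e]$.

\smallskip\noindent
\emph{Case 4: $v$ has type $\tT$ or $\tW$.} If $M=\Lambda_v$, then $\tT_n(B)$
is replaced by $\tT_n(B\times\A^1)$, and a vertex of type $\tW$ is multiplied
by $\A^1$. If $M=N_v$, then $\fY$ is generically a $\Gm$-gerbe, and by Lemma
\ref{versal} it is a vertex of type $\tW$ and rank $n$. The module $W$ does not
change, so $\fY[e]$ is the total space of the pull-back of $M$ to $\fX[e]$.
\end{proof}

\subsection*{Determinants}
For $e=1$ the framing is a $\Gm$-gerbe, so a tower over it only adds
independent variables. We show that the new coordinates on the Picard scheme
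can be taken among these variables.

\begin{prop}\label{dets}
Let $\fY$ be an affine extension of a standard stack $\fX$, and let $\delta$ be
a tuple of functions on $\fY$ as in case \textup{(A)} or \textup{(M)} of
Proposition \ref{steps}. Then $\fY$ has a structure of a standard stack for
which there is an isomorphism
\[
k(\fY[1])\cong k(\fX[1])(\delta,t_1,\dots,t_s)
\]
over $k(\fX)(\delta)$, where the entries of $\delta$ and the $t_j$ are
algebraically independent over $k(\fX[1])$.
\end{prop}

\begin{proof}
For the empty tuple this is Proposition \ref{reduction}.

(A) We use induction on the rank of $M$. The assertion is not affected by an
affine change of the $\delta_j$ with coefficients in $k(\fX)$. Suppose that $M$
has a proper sub-bimodule $M'\ne0$. After such a change, some of the $\delta_j$
descend to $\fY/M'$ and the linear parts of the others are independent on $M'$.
We then apply the induction hypothesis to both maps in \eqref{devis}.

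Now let $M$ be simple and $l\ge1$. The $\delta_j$ are invariant under the
inertia, so we are in case (b) of Lemma \ref{regul}, and $M$ has a non-zero
invariant linear form. The scalars of the separate vertices show that $M$
belongs to a single vertex $v$. If $v$ has type $\tR$, then $l=1$ and the form
is a multiple of the trace. By Case 3 the new variables are the coefficients of
the characteristic polynomial, and the trace is one of them. Otherwise, by Case
4, the new variables are arbitrary affine coordinates on a vector space over
$k(\fX[1])$, and we can include the $\delta_j$ among them.

(M) We use induction on the rank of $U$. Suppose that $U$ has a proper
submodule $U_1\ne0$. We choose $\varphi\in\Iso(U,U')$ in three steps: first its
restriction to $U_1$, then the induced isomorphism
$\bar\varphi\colon U/U_1\to U'/\varphi(U_1)$, and finally $\varphi$ itself. The
first and the last steps are affine extensions by $\Hom(U_1,U')$ and
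$\Hom(U/U_1,U_1)$. The second is of type (M) with smaller rank and with
$\delta=\det\bar\varphi$. So the assertion follows by induction. If $U'$ is not
simple, we argue in the same way with $\varphi^{-1}$.

Let $U$ and $U'$ both be simple. The scalars of a vertex $v$ act non-trivially
on $\det W_v$ and trivially on the other $\det W_{v'}$. Hence
$U\cong U'\cong W_v$ for some $v$. So $M=\End(W_v)$, and $\delta$ is a multiple
of the determinant by an element of $k(\fX)^\times$. For type $\tR$ the
determinant is, up to sign, a coefficient of the characteristic polynomial. For
the other types we apply Case 4 repeatedly, and the new variables are the
entries of a square matrix over $k(\fX[1])$. The determinant has degree one in
each entry, so it can replace one of them.
\end{proof}

\section{Proof of the main theorem}\label{sec_proof}

\subsection*{The normalization}
\begin{lemma}\label{smooth}
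Let $C$ be a smooth connected projective curve, $p\in C$, and let $e$ divide
$n=\gcd(r,d)$. Then $\fX=\Bun_{r,d}(C)$ is an $e$-divisible standard stack. If
$C$ is rational, then $\fX[e]=\BGL_e$. Otherwise $\fX[e]$ is birational to a
tower over $\Bun_{e,0}(C)$, with $V$ corresponding to the fiber at $p$. In all
cases $k(\fX[1])$ is purely transcendental over $k(\Pic^dC)$.
\end{lemma}

\begin{proof}
On $\mathbb P^1$ the general bundle is $\oo(m)^{a}\oplus\oo(m+1)^{b}$, where
$e$ divides $a$ and $b$. Hence $\overline{\fX}=\BGL_a\times\BGL_b$.

For positive genus we use the stack $\fQ(e,m)$ of exact sequences
\[
0\longrightarrow F\longrightarrow V\otimes\oo_C\longrightarrow T
\longrightarrow0,
\]
where $\dim V=e$ and $T$ has length $m$. It is irreducible, and it is
birational to the total space of $\Hom(V,W)$ over $\BGL_e\times\tT_m(C)$, with
$W=H^0(T)$.

Let $C$ have genus one. By \cite{Ati57} the general bundle is a sum of $n$
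distinct stable bundles of rank $r/n$ and degree $d/n$. These have a fine
moduli space, which the determinant identifies with $\Pic^{d/n}(C)\cong C$.
Thus $\fX$ is birational to $\tT_n(C)$. The field $k(\fX[1])=k(\Sym^nC)$ is
purely transcendental over $k(\Pic^dC)$ by the Abel--Jacobi map. Further,
$\fX[e]$ is birational to $\fQ(e,n)$. The locus where $F$ is semistable is not
empty, since we can take $F=\oo(-\frac ne\,p)^e$. It is open in the total space
of $\Hom(U,V)$ over $\BGL_e\times\Bun_{e,-n}(C)$, where $U=H^0(F^\vee)^\vee$ is
a module of rank $n$. The stack $\Bun_{e,-n}(C)\cong\Bun_{e,0}(C)$ is a vertex
of rank $e$ with the simple module $F_p$, so $U\cong F_p^{n/e}$. The first
component of a general map $U\to V$ identifies $F_p$ with $V$. The other
components form the bimodule $\End(F_p)^{n/e-1}$.

Let $C$ have genus at least two. For large $m$ the map
$\fQ(n,nm)\to\Bun_{n,-nm}(C)\cong\Bun_{n,0}(C)$ is dominant. By Lemma
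\ref{versal} the stack $\Bun_{n,0}(C)$ is $n$-versal. By Theorem \ref{KS},
$\fX$ is therefore a vertex of type $\tW$ and rank $n$, and $\fX[e]$ is
birational to the product of an affine space with the bundle $\Gr(e,E_p)$ over
$\Bun_{n,0}(C)$. The Hecke modification $E'=\ker(E\to E_p/V)$ identifies this
bundle with $\Gr(n-e,E'_p)$ over $\Bun_{n,e-n}(C)$. Since $\gcd(n,e-n)=e$,
Theorem \ref{KS} and \eqref{noname} show that the latter is birational to
$\Bun_{e,0}(C)\times\A^s$. The module $V$ is isomorphic to the fiber at $p$
because their ranks agree. All these maps are compatible with the determinants,
which gives the last assertion.
\end{proof}

\subsection*{Proof of Theorem \ref{main}}
By Lemma \ref{smooth} the stack $\Bun(X_0)$ is standard and $h$-divisible. By
Propositions \ref{steps} and \ref{reduction}, so is $\Bun(X)$. The simple
bundles form a dense open substack $\fM$ of $\Bun(X)$, which is a $\Gm$-gerbe
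over $M_X(r,\dd)$. Thus there is only one vertex, and its rank $n$ is divisible
by $h$. On the other hand, $n$ divides the rank of every module. A fiber $E_p$
has rank $r$, and $H^0(E|_{C_i}(mp_i))$ has rank congruent to $d_i$ modulo $r$
for large $m$. Hence $n=h$, and
\[
\fM[h]=\fM .
\]
A universal bundle exists generically if and only if the generic gerbe is
trivial, that is, carries a module of rank one. This proves (iii).

(i) Let $\fB$ be the fiber product over $\BGL_h$ of the stacks
$\Bun_{h,0}(C_i)$ for the components of positive genus. By the same three
results, $\fM=\fM[h]$ is birational to a tower over $\fB$.

If $\gamma\ge2$, then $\fB$ is generically a $\Gm$-gerbe over $B_h$. Indeed,
either one of its factors is such a gerbe, or two vertices of type $\tT$ are
glued by a general isomorphism. So all bimodules in the tower are trivial
bundles, and we are done.

Let $\gamma\le1$. Then
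\begin{equation}\label{dim}
\dim M_X(r,\dd)=r^2(g-1)+1\ge h^2+1=\dim B_h .
\end{equation}
If $h=1$, both spaces are birational to the product of $\prod\Pic^0(C_i)$ with
an affine space, and we are done by \eqref{dim}. Let $h\ge2$. The stack $\fB$
is a single vertex, namely $\BGL_h$ or $\tT_h(C)$ for an elliptic curve $C$. In
the first case put $C=\A^1$. We refine the tower into steps with simple
bimodules and apply Cases 3 and 4 above. If $\fB=\BGL_h$, the first step leads
to $\tT_h(C)$. Then come several copies of $\Lambda$, which is a trivial vector
bundle. Since $\fM$ is a $\Gm$-gerbe, they are followed by the off-diagonal
bimodule $N$, and after that all bimodules are trivial. Hence $\fM$ is
birational to $\fN\times\A^s$, where $\fN$ is the total space of $N$ over
$\tT_h(C)$. The stack defining $B_h$ is birational to the total space of
$\End(V)=N\oplus\Lambda$ over $\tT_h(C)$, that is, to $\fN\times\A^h$. By
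\eqref{dim} we have $s\ge h$, which proves (i).

(ii) By Lemma \ref{smooth} the field $k(\Bun(X_0)[1])$ is purely transcendental
over $k(\Pic X_0)$. By Propositions \ref{steps} and \ref{dets} this property
passes from each $X_j$ to $X_{j+1}$. If $h=1$, then $\fM[1]=\fM$, and we obtain
the first assertion.

The group $\Pic^{\mathbf 0}(X)$ is connected and commutative, hence divisible
in characteristic zero. So the map $P\mapsto L\otimes P^{\otimes r}$ from
$\Pic^{\mathbf 0}(X)$ to $\Pic^{\dd}(X)$ is surjective. The pull-back of
$M_X(r,\dd)$ along it is $M_X(r,L)\times\Pic^{\mathbf 0}(X)$. Therefore the
geometric generic fiber of $\det$ is obtained from $M_X(r,L)$ by an extension
of the ground field. This fiber is irreducible and rational. Both properties
descend to the algebraically closed field $k$ by specialization. \qed

\section{Existence of simple bundles}\label{sec_ex}

We prove Theorem \ref{exist}. Part (a) starts from the argument of Duflo and
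Vergne on generic stabilizers \cite{DV69}. Part (b) adapts Laumon's argument on
nilpotent Higgs fields \cite{Lau88}.

Let $\Omega$ be an algebraic closure of the function field of a smooth chart of
$\Bun_{r,\dd}(X)$, and let $E$ be the corresponding generic bundle on
$X_\Omega$. It suffices to show that $E$ is simple. Every
$\xi\in H^1(\cEnd E)$ is the Kodaira--Spencer class of a $k$-derivation $D$ of
$\Omega$. In other words, the deformation $\xi$ is the base change of $E$ along
$\mathrm{id}+\varepsilon D\colon\Omega\to\Omega[\varepsilon]$. Thus every
$\varphi\in\End(E)$ extends to it, which means that
\begin{equation}\label{comm1}
[\varphi,\xi]=0\qquad\text{for all }\xi\in H^1(\cEnd E).
\end{equation}
By Serre duality this is equivalent to
\begin{equation}\label{comm2}
[\varphi,\psi]=0\qquad\text{for all }\psi\in H^0(\cEnd E\otimes\omega_X).
\end{equation}

\begin{proof}[Proof under assumption \textup{(a)}]
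Let $p$ be a general point of a component of $X_\Omega$, with a local parameter
$t$. By assumption there is a section $s$ of $\omega_X$ with a simple zero at
$p$. Put $x=\varphi(p)$, and let $a\in\End(E_p)$. Apply \eqref{comm1} to the
class of the polar part $a/t$. We find that $[x,a]/t$ is the polar part of a
global section $\eta$ of $(\cEnd E)(p)$. Now \eqref{comm2} with $\psi=s\eta$
gives $[x,[x,a]]=0$. Since $a$ is arbitrary,
\[
x^2\otimes1-2\,x\otimes x+1\otimes x^2=0 .
\]
If $x$ were not scalar, there would be a linear form $f$ with $f(1)=0$ and
$f(x)=1$. Applied to the first factor, it would give $2x=f(x^2)\cdot1$, a
contradiction. So $\varphi$ is scalar at the general point of every component.
As $X$ is reduced and connected, $\varphi=\frac1r\tr\varphi$ is a constant.
\end{proof}

\begin{proof}[Proof under assumption \textup{(b)}]
Suppose that $E=E_1\oplus E_2$ with summands of positive ranks $r_1$ and $r_2$.
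Then \eqref{comm1}, applied to a projector, shows that
$(E_1^\vee\otimes E_2)\oplus(E_2^\vee\otimes E_1)$ has no first cohomology.
This is impossible, since its Euler characteristic is $2r_1r_2(1-g)<0$. So if
$E$ is not simple, it has an endomorphism $\varphi\ne0$ with $\varphi^2=0$. Let
$K$ be its kernel and $Q\subset K$ its image.

We claim that there is a non-zero map $Q\to Q\otimes\omega_X$. Put
$\mathcal A=\cEnd Q$. If $\chi(\mathcal A)>0$, then
$\chi(\mathcal A\otimes\omega_X)>0$ by the assumption on degrees. Otherwise
$H^1(\mathcal A)\ne0$, and so $H^0(\mathcal A^\vee\otimes\omega_X)\ne0$.
Torsion free sheaves on a Gorenstein curve are reflexive, so
$\mathcal A=(Q\otimes Q^\vee)^\vee$. Hence $\mathcal A^\vee$ is the quotient of
$Q\otimes Q^\vee$ by its torsion, and it embeds in $\mathcal A$. This proves
the claim.

The composition $\psi\colon E\to Q\to Q\otimes\omega_X\to E\otimes\omega_X$ is
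non-zero, vanishes on $K$, and has image in $K\otimes\omega_X$. It is therefore
orthogonal, for the trace form, to the sheaf $\mathcal P\subset\cEnd E$ of
endomorphisms that preserve $K$.

The saturated subsheaf $K$ is determined by subbundles on the components of the
normalization. At a node, choose a basis of the fiber of $E$ adapted to the two
resulting subspaces, and extend it to adapted frames on the two branches. This
shows that the pair $(E,K)$ is everywhere locally isomorphic to a pair defined
over $k$. Its base change along $\mathrm{id}+\varepsilon D$ is thus a locally
trivial deformation of the pair. Hence $H^1(\mathcal P)\to H^1(\cEnd E)$ is
surjective. By Serre duality $\psi=0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Stable curves satisfy (b). Integral curves with $g\ge2$ satisfy (a), because
$\omega_X$ is torsion free of rank one. So do reduced plane curves of degree
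$m\ge4$, because $\omega_X=\oo_X(m-3)$. Now apply Theorem \ref{main} to
$(r,\dd)$ and to $(h,\mathbf 0)$, and compare dimensions.
\end{proof}

\section{Examples and remarks}\label{sec_exam}

\begin{exam}
Let $X$ be the union of four distinct lines in the plane, in any position, so
that $g=3$ and $\gamma=0$. For $r=2$ and $\dd=(1,1,0,0)$ the total degree is
even, but $h=1$. Hence $M_X(2,L)$ is rational of dimension six. For arbitrary
$r$ and $\dd$ the function field of $M_X(r,\dd)$ is purely transcendental over
the field of invariants of pairs of $h\times h$ matrices. That field is
rational for $h\le4$, see \cite{For80} and the references there. So
$M_X(r,\dd)$ is rational whenever $h\le4$. The same holds for every non-empty
$M_X(r,\dd)$ on a curve with $g\ge2$ whose components are all rational.
\end{exam}

\begin{exam}
Let $X$ be a chain of smooth curves of genus at least two, as in \cite{SRS22}.
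If $r$ is prime to the Euler characteristic, then $h=1$ for every multidegree
that occurs. Hence, for every polarization and every determinant, the moduli
space of stable bundles is rational if it is not empty. This includes cases
such as $r=6$ and $\dd=(2,3)$, where no partial degree is prime to the rank.
\end{exam}

\begin{remk}
For $g=1$ and $h=1$, Theorem \ref{main}(ii) says that $M_X(r,L)$ is a single
point if it is not empty. For reduced plane cubics this is the uniqueness
statement of \cite{BDG09}.
\end{remk}

\begin{remk}
Some assumption is needed in Theorem \ref{exist}. Let $C_i$ be a smooth
rational component that meets the rest of $X$ in a single node, and suppose
that $r$ does not divide $d_i$. Then $E|_{C_i}$ has a non-zero endomorphism
vanishing at the node, so $E$ is not simple. We have no numerical criterion for
the existence of simple bundles on an arbitrary curve. Theorem \ref{main} does
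not depend on one.
\end{remk}

\end{document}
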